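\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal models of the\\ universal logarithmic abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
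\maketitle

\begin{abstract}
\noindent
Every equidimensional proper model of the universal log abelian variety of dimension $g$, over any alteration of the compactified moduli space, has a fiber with at least $g!$ irreducible components. This bound is sharp.
\end{abstract}

\section*{Contents}

\noindent \S\ref{s:results}. Models and their strata

\noindent \S\ref{s:poly}. Two lemmas on polyhedra

\noindent \S\ref{s:flag}. Counting along a flag

\noindent \S\ref{s:point}. A test point

\noindent \S\ref{s:vor}. The Voronoi model

\noindent \S\ref{s:ss}. Semistable families

\section*{Introduction}

Kajiwara, Kato and Nakayama \cite{KKN7} proved that a toroidal compactification of the moduli space of principally polarized abelian varieties carries a universal log abelian variety. To obtain a proper family of varieties from it, one has to choose a model. There are infinitely many choices, and more appear when the base is altered. For $g=1$, one can choose a model with irreducible fibers. This paper determines how simple a model can be for any $g$.

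Let $T$ be a complete base dominating the moduli space, and let $S(\cdot,\cdot)$ denote the Stirling numbers of the second kind. The results are as follows.

(1) There is a point of $T$ over which the fiber of every model has at least $i!\,S(g+1,i+1)$ strata of dimension $i$, for each $0\le i\le g$. In particular, every equidimensional model has a fiber with at least $g!$ irreducible components (Theorem \ref{thm:main}).

(2) The bounds in (1) are attained simultaneously, by an equidimensional model none of whose fibers has more than $g!$ components (Theorem \ref{thm:sharp}).

(3) Every semistable family extending the universal abelian variety, equivariant or not, has a fiber with at least $1\cdot3\cdot5\cdots(2g-1)$ components (Theorem \ref{thm:ss}). Thus, for $g\ge2$, no semistable family attains the minimum $g!$.

In (1), the model need not be projective and its fibers need not be reduced. No restriction is placed on the singularities or the ramification of $T$.

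The proof lets the abelian variety degenerate in $g$ successive steps, each infinitely slower than the preceding one. Each step creates a new period. If a stratum has $i$ toric directions, the new period has $i+1$ relevant coordinates, and these are linearly independent over $\Q$. A path with rational slopes needs at least $i+1$ edges to join a point to its translate by such a vector. Hence the stratum breaks into at least $i+1$ pieces, and these numbers multiply from step to step.

Models go back to Mumford \cite{Mu} and Faltings--Chai \cite{FC}; their logarithmic theory is in \cite{KKN4}. The model in (2) is Namikawa's \cite{Nam}, and its face numbers go back to Voronoi \cite{Vo}. See also \cite{AN}, \cite{Al}, \cite{Ol}. So (2) is a known construction, and what is new is that it cannot be improved. For the existence of semistable reductions over higher-dimensional bases, see \cite{ALT}. The use of linear independence over $\Q$ as an obstruction to dissections goes back to Dehn \cite{De}. Periods are treated as independent parameters in Kontsevich's tropical approach to Weil classes \cite{Zh}, and multiparameter Mumford degenerations are used as obstructions in \cite{EGFS}.

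The scope of these results is limited. We prove (1) for models, and we have not been able to extend it to arbitrary proper flat families. Nor does the method bound the genus or the gonality of curves on a very general abelian variety, which would be a much stronger result: a component of a degenerate curve may lie in a translate of the torus part, and then nothing forces it to break again.

Section \ref{s:results} contains the statements. Sections \ref{s:poly} and \ref{s:flag} contain the combinatorial part of the argument. We prove (1), (2) and (3) in Sections \ref{s:point}, \ref{s:vor} and \ref{s:ss}, respectively.

\section{Models and their strata}\label{s:results}

Fix $g\ge1$, an algebraically closed field $k$, and an integer $n\ge3$ invertible in $k$. For a cone $\sigma$, we write $\lin\sigma$ for its linear span and $\sigma^\circ$ for its relative interior.

\begin{para}\label{base}
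Let $\Ab$ be a connected component of a toroidal compactification over $k$ of the moduli space of principally polarized abelian varieties of dimension $g$ with level $n$ structure. Give it the log structure of its boundary. By \cite{KKN7} Theorems 1.7 and 1.8, it carries a universal principally polarized log abelian variety.

A \emph{complete base} is a proper fs log scheme $T$ over $k$ together with a dominant morphism of log schemes $T\to\Ab$, such that the underlying scheme of $T$ is integral and its log structure is trivial on a dense open subset. We denote by $A$ the pullback to $T$ of the universal object.
\end{para}

\begin{para}\label{cone}
Let $t$ be a geometric point of $T$. Put
$$P=(M_T/\cO_T^\times)_t,\qquad \sigma=\Hom(P,\R_{\ge0}).$$
The polarized log abelian variety $A$ determines a lattice $Y$, whose rank is the torus rank at $t$, and a symmetric pairing $\langle\ ,\ \rangle\colon Y\times Y\to P^{\rm gp}$. We have $\langle y,y\rangle\in P\smallsetminus\{0\}$ for $y\ne0$.

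For $s\in\sigma$, the form $b_s=s\circ\langle\ ,\ \rangle$ on $Y_\R$ is positive semi-definite. If $s$ is in the relative interior of a face of $\sigma$, then $\rad b_s$ is the intersection of the radicals attached to the rays of that face. Hence it is a rational subspace depending only on the face. Put
$$C=\{(s,l)\in\sigma\times\Hom(Y,\R)\mid l\text{ vanishes on }\rad b_s\},$$
and let $\pi$ be the projection to the first factor. The set $C$ is a convex cone, and $y\in Y$ acts on it by $(s,l)\mapsto(s,l+b_s(y,\cdot))$.

A \emph{complete fan} is a $Y$-stable fan $\Sigma$ of strongly convex rational polyhedral cones in $C$, with finitely many $Y$-orbits, such that every rational point of $C$ lies in a cone of $\Sigma$.
\end{para}

\begin{para}\label{model}
A complete fan defines, near $t$, a proper log algebraic space $A^{(\Sigma)}$ (\cite{KKN4}). By a \emph{model} of $A$ we mean a log algebraic space $X$ over $T$ which is \'etale locally of this form. We use only the standard description of the fibers of Mumford's construction (cf.\ \cite{FC} Chapter VI, \S1, and \cite{KKN4}):

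\smallskip

$(*)$ The fiber $X_t$ is a finite disjoint union of irreducible locally closed \emph{strata}, one for each $Y$-orbit of cones $\rho\in\Sigma$ such that $\pi(\rho)$ meets $\sigma^\circ$. The stratum of $\rho$ has dimension $g+\dim\sigma-\dim\rho$.

\smallskip

We call $X$ \emph{equidimensional} if all its fibers have dimension $g$. This holds if $X$ is flat over $T$. In an equidimensional model, the closures of the strata of dimension $g$ are distinct irreducible components of $X_t$.
\end{para}

\begin{para}\label{numbers}
Put $a(j,i)=i!\,S(j+1,i+1)$ for $0\le i\le j$, and $a(j,i)=0$ otherwise. The recursion for the Stirling numbers gives
$$a(0,0)=1,\qquad a(j+1,i)=(i+1)\,a(j,i)+i\,a(j,i-1).$$
For example, $a(g,1)=2^g-1$, $a(g,g-1)=(g+1)!/2$, and $a(g,g)=g!$.
\end{para}

\begin{thm}\label{thm:main}
Let $T$ be a complete base. There is a geometric point $t$ of $T$ such that, for every model $X$ of $A$ and every $0\le i\le g$, the fiber $X_t$ has at least $a(g,i)$ strata of dimension $i$. If $X$ is equidimensional, then $X_t$ has at least $g!$ irreducible components.
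\end{thm}

\begin{thm}\label{thm:sharp}
Let $T=\Ab$ be the second Voronoi compactification. There is an equidimensional model of $A$ all of whose geometric fibers have at most $g!$ irreducible components. At the point $t$ constructed in the proof of Theorem $\ref{thm:main}$, its fiber has exactly $a(g,i)$ strata of dimension $i$ for each $i$.
\end{thm}

\begin{defn}\label{d:ss}
Let $T$ be a complete base which is smooth over $k$ and whose log structure is given by a normal crossing divisor $D$. A \emph{semistable extension} of $A$ is a proper morphism $X\to T$ which agrees with $A$ over $T\smallsetminus D$ and which is, \'etale locally on $X$ and $T$, smooth over a $T$-scheme given by equations
$$x_{\alpha1}x_{\alpha2}\cdots x_{\alpha m_\alpha}=t_\alpha.$$
Here the $t_\alpha$ are equations of the local branches of $D$, and the $x_{\alpha\beta}$ are distinct variables. We do not assume that $X$ is a model.
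\end{defn}

\begin{thm}\label{thm:ss}
Every semistable extension of $A$ has a geometric fiber with at least $1\cdot3\cdots(2g-1)$ irreducible components.
\end{thm}

\section{Two lemmas on polyhedra}\label{s:poly}

The first lemma is a finiteness property of complete fans. The notation is as in \ref{cone}.

\begin{lem}\label{l:finite}
Let $\Sigma$ be a complete fan. Every rational polyhedral cone $\rho\subset C$ is covered by finitely many cones of $\Sigma$.
\end{lem}

\begin{proof}
We first find a bounded set $K\subset Y_\R$ such that every $(s,l)\in\rho$ satisfies $l=b_s(a,\cdot)$ for some $a\in K$.

Write the generators of $\rho$ as $(s_\alpha,b_{s_\alpha}(a_\alpha,\cdot))$, and write each $b_{s_\alpha}$ as a sum of squares of linear forms. This gives finitely many linear forms $u_\nu$ on $Y_\R$ and constants $c_\nu$ with the following property: for every $(s,l)\in\rho$ there are weights $w_\nu\ge0$ such that
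$$b_s=\sum w_\nu u_\nu^2,\qquad l=\sum w_\nu c_\nu u_\nu .$$
For each set $J$ of indices such that the $u_\nu$ $(\nu\in J)$ are linearly independent, fix $a_J\in Y_\R$ with $u_\nu(a_J)=c_\nu$ for $\nu\in J$. Now let $J$ run through the sets of indices of positive weight giving a basis of $(\rad b_s)^\perp$. By Cramer's rule and the Cauchy--Binet formula, the average $a$ of the $a_J$ with weights
$$\det(u_\nu)_{\nu\in J}^2\prod_{\nu\in J}w_\nu$$
satisfies $l=b_s(a,\cdot)$. So the convex hull of all the $a_J$ can be taken as $K$.

Enlarge $K$ so that it also works for a finite set of representatives of $\Sigma/Y$. Suppose that a point $(s,l)\in\rho$ lies in the translate by $y$ of one of these representatives. Then $y\in K-K+\rad b_s$. There are finitely many possibilities for the rational subspace $\rad b_s$, and for each of them finitely many possibilities for $y$ modulo $Y\cap\rad b_s$. The latter group acts trivially over $s$. Hence the rational points of $\rho$ are covered by finitely many cones of $\Sigma$. Their union is closed, so it contains $\rho$.
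\end{proof}

The second lemma is the source of all the lower bounds in Theorem \ref{thm:main}. A polyhedron is \emph{pointed} if it contains no line.

\begin{lem}\label{l:cycle}
Let $V$ be a real vector space of dimension $i+1$ with a $\Q$-structure, and let $\lambda\in V$ lie in no proper rational subspace. Let $\mathcal P$ be a locally finite complex of pointed polyhedra covering an affine space under $V$. Assume that $\mathcal P$ is stable under translation by $\Z\lambda$ and that all its edges have rational directions.

Then $\mathcal P$ has at least $i+1$ orbits of vertices and at least $i+1$ orbits of bounded edges under $\Z\lambda$.
\end{lem}

\begin{proof}
The vertices and bounded edges of a pointed polyhedron form a nonempty connected graph. Two cells of $\mathcal P$ that meet have a common vertex. Since $\mathcal P$ is a locally finite closed cover of a connected space, its graph of vertices and bounded edges is connected.

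So there are edge paths $v_0,v_1,\dots,v_p$ with $v_p=v_0+m\lambda$ for some integer $m\ne0$. Choose one with $p$ minimal.

The vertices $v_0,\dots,v_{p-1}$ lie in distinct orbits. Indeed, suppose that $v_d=v_c+m'\lambda$ with $0\le c<d<p$. If $m'=0$, we can shorten the path. If $m'\ne0$, the part from $v_c$ to $v_d$ is a shorter path of the same kind.

The $p$ edges also lie in distinct orbits. For $p\ge3$, they are distinguished by the orbits of their endpoints. For $p=2$, a translation taking one edge to the other must fix $v_1$, which forces $m=0$.

Finally, $m\lambda$ lies in the span of the directions of the $p$ edges. This is a rational subspace of dimension at most $p$. Hence $p\ge i+1$.
\end{proof}

\section{Counting along a flag}\label{s:flag}

We keep the notation of \ref{cone}, and assume that $Y$ has rank $g$.

\begin{defn}\label{d:flag}
A \emph{generic flag} consists of a basis $e_1,\dots,e_g$ of $Y$ and faces
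$$\{0\}=\sigma_0\subset\sigma_1\subset\dots\subset\sigma_g=\sigma$$
satisfying the following conditions for $1\le j\le g$.

(a) For $s\in\sigma_j^\circ$, the radical of $b_s$ is spanned by $e_{j+1},\dots,e_g$.

(b) For every nonzero $y\in\Q e_1+\dots+\Q e_j$, the function $s\mapsto b_s(e_j,y)$ is not identically zero on $\sigma_j$.
\end{defn}

\begin{para}\label{Sigma}
Fix a generic flag and a complete fan $\Sigma$. Let $Y_j=\Z e_{j+1}+\dots+\Z e_g$, and let $N_j\subset\Hom(Y,\R)$ be its annihilator, which has dimension $j$. By (a),
$$\sigma_j^\circ\times N_j\ \subset\ C\cap\pi^{-1}(\sigma_j)\ \subset\ \sigma_j\times N_j .$$
Let $\Sigma(j,i)$ be the set of the cones $\tau\in\Sigma$ such that
$$\pi(\tau)\subset\sigma_j,\qquad \dim\pi(\tau)=\dim\sigma_j,\qquad \dim\tau=\dim\sigma_j+j-i.$$
Let $f(j,i)$ be the number of $Y$-orbits in $\Sigma(j,i)$.

The stabilizer of any $\tau\in\Sigma(j,i)$ is $Y_j$. Indeed, $Y_j$ acts trivially over $\sigma_j$. Conversely, take $s\in\pi(\tau)\cap\sigma_j^\circ$. The fiber of $\tau$ over $s$ is compact, because $C\cap\pi^{-1}(0)=\{0\}$. So an element $y$ stabilizing $\tau$ satisfies $b_s(y,\cdot)=0$, that is, $y\in Y_j$.
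\end{para}

\begin{prop}\label{p:step}
Let $j<g$ and $\tau\in\Sigma(j,i)$. Each of the sets $\Sigma(j+1,i+1)$ and $\Sigma(j+1,i)$ contains at least $i+1$ orbits under $Y_j$ of cones $\rho$ satisfying
$$\rho\cap\pi^{-1}(\sigma_j)=\tau .$$
\end{prop}

\begin{proof}
We apply Lemma \ref{l:cycle} to a slice of the star of $\tau$.

\smallskip

\emph{The slice.}
The map $\lin\tau\to\lin\sigma_j$ is surjective. Its kernel is a rational subspace $L\subset N_j$ of dimension $j-i$. Consider the projection
$$\bar\pi\colon(\lin\sigma_{j+1}\times N_{j+1})/\lin\tau\longrightarrow\lin\sigma_{j+1}/\lin\sigma_j .$$
Its kernel $V=N_{j+1}/L$ has dimension $i+1$. Choose $s\in\sigma_{j+1}^\circ$ lying in no proper rational subspace of $\lin\sigma_{j+1}$, and let $E$ be the fiber of $\bar\pi$ over the class of $s$.

Let $\mathcal S$ be the set of the cones $\rho\in\Sigma$ with $\tau\subset\rho$ and $\pi(\rho)\subset\sigma_{j+1}$. Their images $\bar\rho$ modulo $\lin\tau$ form a fan of strongly convex rational cones. Hence the nonempty sets $\rho_E=\bar\rho\cap E$ form a complex $\mathcal P$ of pointed polyhedra whose edges have rational directions.

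If $\rho_E\neq\emptyset$, the choice of $s$ shows that $\pi(\rho)$ spans $\lin\sigma_{j+1}$, and that the class of $s$ is interior to $\bar\pi(\bar\rho)$. So $\rho_E$ meets $\bar\rho^{\,\circ}$. Thus $\rho_E$ determines $\rho$, and
\begin{equation}\tag{1}
\rho\in\Sigma(j+1,\ i+1-\dim\rho_E).
\end{equation}
The recession cone of $\rho_E$ is $\bar\rho\cap V$. It is the image of the face $\rho\cap\pi^{-1}(\sigma_j)$ of $\rho$, which has $\tau$ as a face. Therefore this recession cone lies in $N_j/L$, and
\begin{equation}\tag{2}
\rho_E\text{ is bounded if and only if }\rho\cap\pi^{-1}(\sigma_j)=\tau .
\end{equation}

\smallskip

\emph{The complex $\mathcal P$ covers $E$.}
Let $x\in N_{j+1}$ and $p\in\tau^\circ$. The segment
$$\{p+\eps(s,x)\mid 0\le\eps\le1\}$$
lies in a rational polyhedral cone contained in $C$. By Lemma \ref{l:finite}, some $\rho\in\Sigma$ contains $p+\eps(s,x)$ for a sequence of $\eps>0$ tending to $0$. Then $\rho$ contains $p$, hence $\tau$. Replacing $\rho$ by its face over $\sigma_{j+1}$, we have $\rho\in\mathcal S$, and $\rho_E$ contains the class of $(s,x)$.

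\smallskip

\emph{The period.}
The group $Y_j$ acts on $\mathcal S$, and its subgroup $Y_{j+1}$ acts trivially. The element $e_{j+1}$ acts on $E$ as translation by the class $\lambda\in V$ of $b_s(e_{j+1},\cdot)$.

A nonzero rational linear form on $V$ is evaluation at a nonzero vector $y\in\Q e_1+\dots+\Q e_{j+1}$. Its value at $\lambda$ is $b_s(e_{j+1},y)$. This is nonzero by (b) and the choice of $s$. So $\lambda$ lies in no proper rational subspace of $V$.

\smallskip

\emph{Local finiteness.}
There are finitely many $Y$-orbits of pairs consisting of a cone of $\Sigma$ and a face of it. Since the stabilizer of $\tau$ is $Y_j$, the complex $\mathcal P$ has finitely many cells modulo $\Z\lambda$. Evaluation at $e_{j+1}$ defines an affine function on $E$. It is bounded on each cell, because the recession cones lie in $N_j/L$. Translation by $\lambda$ increases it by $b_s(e_{j+1},e_{j+1})>0$. Hence $\mathcal P$ is locally finite.

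\smallskip

Lemma \ref{l:cycle} now gives at least $i+1$ orbits of vertices and at least $i+1$ orbits of bounded edges. By (1) and (2), these give the required orbits of cones.
\end{proof}

\begin{prop}\label{p:count}
We have $f(j,i)\ge a(j,i)$ for $0\le i\le j\le g$.
\end{prop}

\begin{proof}
The zero cone gives $f(0,0)=1$. Apply Proposition \ref{p:step} to one cone $\tau$ from each $Y$-orbit in $\bigcup_i\Sigma(j,i)$.

Suppose that $y\in Y$ carries one of the resulting cones to another. Taking their faces over $\sigma_j$, we see that both come from the same $\tau$ and that $y$ stabilizes $\tau$. So $y\in Y_j$. Thus the orbits found in Proposition \ref{p:step} remain distinct under $Y$, and
$$f(j+1,i)\ \ge\ (i+1)\,f(j,i)+i\,f(j,i-1).$$
We conclude by induction and \ref{numbers}.
\end{proof}

\section{A test point}\label{s:point}

We now show that no alteration of the base can remove all generic flags.

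\begin{prop}\label{p:point}
Every complete base $T$ has a geometric point $t$ at which $Y$ has rank $g$, the map $\Sym^2Y\to P^{\rm gp}$ is injective, and there is a generic flag.
\end{prop}

The proof occupies \ref{order}--\ref{faces}.

\begin{para}\label{order}
Let $W=\Z^g$, with basis $e_1,\dots,e_g$ and coordinates $y_1,\dots,y_g$, and put $y_0=0$. Choose positive real numbers $\xi_{cj}$ $(0\le c<j\le g)$ that are linearly independent over $\Q$. For $\eps>0$, let $q_\eps$ be the symmetric bilinear form on $W$ with
$$q_\eps(y,y)=\sum_{j=1}^g\eps^j\sum_{c=0}^{j-1}\xi_{cj}\,(y_j-y_c)^2 .$$
It lies in the interior of the \emph{principal cone}, which is generated by the forms $(y_j-y_c)^2$. These forms are a basis of the space of symmetric forms.

For $p\in\Sym^2W_\Q$, let $h(p)\in\R[\eps]$ be the value of $q_\eps$ on $p$. The map $h$ is injective, by the choice of the $\xi_{cj}$. Let $\Gamma$ be its image, ordered by declaring a polynomial to be positive if it is positive for all small $\eps>0$. This is a divisible ordered group. Its elements divisible by $\eps^{j+1}$ form a convex subgroup $\Gamma_j$, with $\Gamma_0=\Gamma$ and $\Gamma_g=0$.

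By reduction theory, the principal cone is covered by finitely many cones of maximal dimension of the admissible decomposition defining $\Ab$. One of them, say $\gamma$, contains $q_\eps$ for a sequence of $\eps$ tending to $0$. Then $h\ge0$ on the rational points of the dual cone $\gamma^\vee$.
\end{para}

\begin{para}\label{val}
By the local description of $\Ab$ (\cite{FC} Chapter IV, Theorems 5.7 and 6.7), there is a closed point $z\in\Ab$ with
$$P_z=\gamma^\vee\cap\tfrac1n\Sym^2W,\qquad \widehat\cO_{\Ab,z}\cong k[[P_z]].$$
At $z$ we have $Y=W$, with the tautological pairing.

For a nonzero power series in $k[[P_z]]$, take the least value of $h$ on its support. This least value exists because $P_z$ is finitely generated and $h\ge0$ on it. Since $h$ is injective, this defines a valuation $v$.

Restrict $v$ to the fraction field of the henselization of $\cO_{\Ab,z}$. Then extend it to an algebraically closed field which also contains $k(T)$, compatibly over $k(\Ab)$. Using Gauss extensions and the divisibility of $\Gamma$, we can do this without enlarging $\Gamma$. Let $R$ be the valuation ring.

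Since $T$ is proper, we obtain a morphism $\Spec R\to T$. Let $t$ be the geometric point of $T$ given by the closed point of $\Spec R$. It lies over $z$, so $Y=W$ at $t$. The log structure of $T$ is trivial at the generic point. Hence $v$ induces a homomorphism
$$v\colon P^{\rm gp}\longrightarrow\Gamma$$
which is positive on $P\smallsetminus\{0\}$ and satisfies $v(\langle y,y'\rangle)=q_\eps(y,y')$. In particular, $\Sym^2Y\to P^{\rm gp}$ is injective.
\end{para}

\begin{para}\label{faces}
The set $F_j=P\cap v^{-1}(\Gamma_j)$ is a face of $P$. Let $\sigma_j=\sigma\cap F_j^\perp$. Then $\sigma_0=\{0\}$ and $\sigma_g=\sigma$. We check the conditions in Definition \ref{d:flag}.

(a) Let $y\in Y$ be nonzero, and let $m$ be the least index with $y_m\ne0$. The polynomial $q_\eps(y,y)$ vanishes to order exactly $m$ at $\eps=0$. So $\langle y,y\rangle\in F_j$ if and only if $y_1=\dots=y_j=0$. An element $s\in\sigma_j^\circ$ vanishes on $F_j$ and is positive on $P\smallsetminus F_j$. Since $\rad b_s$ is rational, (a) follows.

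(b) Let $y\in\Q e_1+\dots+\Q e_j$, and suppose that $b_s(e_j,y)=0$ for all $s\in\sigma_j$. Then $\langle e_j,y\rangle\in F_j^{\rm gp}\otimes\Q$, so $q_\eps(e_j,y)\in\Gamma_j$. The coefficient of $\eps^j$ in $q_\eps(e_j,y)$ is
$$\sum_{c=0}^{j-1}\xi_{cj}\,(y_j-y_c),$$
and it must vanish. Hence $y_j=y_c$ for $0\le c<j$. As $y_0=0$, we get $y=0$.

This proves Proposition \ref{p:point}. \qed
\end{para}

\begin{para}
{\sc Proof of Theorem \ref{thm:main}.}
Take $t$ as in Proposition \ref{p:point}, and let $\Sigma$ be the complete fan defining $X$ at $t$. By Proposition \ref{p:count}, the set $\Sigma(g,i)$ contains at least $a(g,i)$ orbits. For $\rho\in\Sigma(g,i)$, the cone $\pi(\rho)$ meets $\sigma^\circ$ and $\dim\rho=\dim\sigma+g-i$. By \ref{model} $(*)$, these orbits give distinct strata of dimension $i$. The case $i=g$ gives the last assertion. \qed
\end{para}

\section{The Voronoi model}\label{s:vor}

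\begin{para}
Let $T=\Ab$ be the second Voronoi compactification, and let $t$ be any geometric point, of torus rank $r$. The forms $b_s$ with $s\in\sigma^\circ$ all have the same Delaunay decomposition of $Y_\R$. For a cell $\Delta$ of this decomposition, let $\rho_\Delta$ be the set of the $(s,l)\in C$ such that the function
$$Y\to\R,\qquad y\mapsto b_s(y,y)-2l(y)$$
attains its minimum at every vertex of $\Delta$.

The $\rho_\Delta$ and their faces form a complete fan. It is the mixed cone decomposition of \cite{Nam}. Its definition depends only on the pairing, so it defines a model $X$ over the whole of $T$.

The cones of this fan whose images meet $\sigma^\circ$ are the $\rho_\Delta$. The fiber of $\rho_\Delta$ over $s\in\sigma^\circ$ is the image under $b_s$ of the Voronoi face dual to $\Delta$, which has dimension $r-\dim\Delta$. Thus the strata of $X_t$ correspond to the Delaunay cells modulo $Y$, and the stratum of $\Delta$ has dimension $g-r+\dim\Delta$. In particular, $X$ is equidimensional, and the components of $X_t$ correspond to the cells of dimension $r$ modulo $Y$.
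\end{para}

\begin{para}
{\sc Proof of Theorem \ref{thm:sharp}.}
Normalize the volume on $Y_\R$ so that $Y$ has covolume $1$. A Delaunay cell of dimension $r$ is a lattice polytope, so its volume is at least $1/r!$. Hence $X_t$ has at most $r!\le g!$ components.

Now let $t$ be the point constructed in Section \ref{s:point}. The principal cone belongs to the second Voronoi decomposition, so it is the cone $\gamma$ of \ref{order}. Its Delaunay decomposition is the triangulation cut out by the hyperplanes $y_j-y_c\in\Z$ (\cite{Vo}).

Up to translation, an $i$-dimensional simplex of this triangulation has as vertices the characteristic vectors of a unique chain
$$\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_i\subset\{1,\dots,g\}.$$
Such a chain amounts to a partition of $\{0,1,\dots,g\}$ into $i+1$ blocks, with an ordering of the $i$ blocks not containing $0$. There are $i!\,S(g+1,i+1)=a(g,i)$ of these. \qed
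\end{para}

\begin{rem}
The linear independence of the periods would not by itself give the bound $g!$. For $g=5$ there are open sets of forms whose Delaunay triangulation contains a simplex of volume $2/5!$ (\cite{BR}). At the corresponding points of $\Ab$, the map $\Sym^2Y\to P^{\rm gp}$ is injective, but the fiber of the Voronoi model has fewer than $5!$ components. This is why the proof uses a flag, and hence the completeness of $T$.
\end{rem}

\section{Semistable families}\label{s:ss}

We reduce Theorem \ref{thm:ss} to the following inequality.

\begin{lem}\label{l:det}
Let $Y$ be a lattice of rank $g$. Let $b_1,\dots,b_N\colon Y\times Y\to\Z$ be positive semi-definite symmetric forms which span the space of all symmetric forms on $Y_\Q$. Then
$$\det(b_1+\dots+b_N)\ \ge\ 1\cdot3\cdots(2g-1).$$
\end{lem}

\begin{proof}
Omitting a form does not increase the determinant. So we may assume that $N=g(g+1)/2$ and that the $b_\alpha$ are linearly independent. Their sum $b$ is positive definite. We prove, by descending induction on $i$, that
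\begin{equation}\tag{1}
\det(b|_{Y'})\ \ge\ \prod_{m=i}^{g-1}\frac{g+m+1}2
\end{equation}
for every primitive sublattice $Y'\subset Y$ of rank $g-i$. The case $i=g$ is trivial. Let $i<g$.

If $b_\alpha|_{Y'}=0$, then $Y'\subset\rad b_\alpha$, so $b_\alpha$ comes from $Y/Y'$. This happens for at most $i(i+1)/2$ indices. Hence at least $(g-i)(g+i+1)/2$ of the restrictions $b_\alpha|_{Y'}$ are nonzero. Their traces with respect to $b|_{Y'}$ add up to $g-i$. So one of the nonzero restrictions, say $\beta$, has trace at most $2/(g+i+1)$.

Let $d\ge1$ be the rank of $\beta$, and let $Y''\subset Y'$ be its radical. Identify $(Y'/Y'')_\R$ with the $b$-orthogonal complement of $Y''$ in $Y'_\R$, and let $\bar b$ be the restriction of $b$ to it. Then
$$\det(b|_{Y'})=\det(b|_{Y''})\,\det\bar b .$$
The form induced by $\beta$ on $Y'/Y''$ is integral and positive definite, so its determinant is at least $1$. Apply the inequality of the arithmetic and geometric means to its $d$ eigenvalues with respect to $\bar b$. We get
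$$\det\bar b\ \ge\ \Bigl(\frac{d(g+i+1)}2\Bigr)^d\ \ge\ \prod_{m=i}^{i+d-1}\frac{g+m+1}2 .$$
Together with (1) for $Y''$, this proves (1) for $Y'$.

For $i=0$, the right-hand side of (1) is $(2g)!/(2^gg!)=1\cdot3\cdots(2g-1)$.
\end{proof}

\begin{para}
{\sc Proof of Theorem \ref{thm:ss}.}
Let $t$ be as in Proposition \ref{p:point}, with algebraically closed residue field $\kappa$. The monoid $P$ is free on the classes of the equations $t_1,\dots,t_N$ of the branches of $D$ at $t$. Let $s_1,\dots,s_N\in\Hom(P,\N)$ be the dual basis. Since $\Sym^2Y\to P^{\rm gp}$ is injective, the forms $b_{s_\alpha}$ satisfy the hypotheses of Lemma \ref{l:det}. Put $b=\sum_\alpha b_{s_\alpha}$.

Let $O=\kappa[[u]]$, with fraction field $K$. As $T$ is smooth, there is a morphism $\Spec O\to T$, centered at $t$, under which every $t_\alpha$ pulls back to $u$. The abelian variety $A_K$ is totally degenerate, with monodromy pairing $b$. The component group of its N\'eron model $\mathcal N$ is the cokernel of $b\colon Y\to\Hom(Y,\Z)$ (\cite{SGA7} Expos\'e IX, 11.5). It has order $\det b$.

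Let $U$ be the locus where $X_O\to\Spec O$ is smooth. Every point of $A_K(K)$ extends to a section of $X_O$, by properness. Along a section, in each equation $x_{\alpha1}\cdots x_{\alpha m_\alpha}=u$, exactly one factor is a nonunit. So the section lies in $U$.

By the N\'eron mapping property, the identity of $A_K$ extends to a morphism $U\to\mathcal N$. It is surjective on $O$-points. Every component of the special fiber of $\mathcal N$ is met by an $O$-point, so the special fiber of $U$ has at least $\det b$ connected components. This special fiber is open in $X_t$. Hence $X_t$ has at least $\det b$ irreducible components, and Lemma \ref{l:det} completes the proof. \qed
\end{para}

\end{document}
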